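\documentclass[prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title{Internal symmetry beyond the monopole: well-posed 3+1 evolution of self-interacting SU(2) vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-interacting SU(2) Proca fields coupled to gravity are known to have a well-posed evolution when they are spherically symmetric and purely magnetic. We remove both restrictions. For all values of the quartic couplings $\chi_1$ and $\chi_2$, we prove local well-posedness in 3+1 dimensions, without symmetry, under an algebraic condition on the initial field. This condition holds around magnetic configurations of every amplitude if and only if $\chi_1\le0$ and $\chi_1+\chi_2\le0$. For the other couplings, modes omitted by the magnetic ansatz destroy hyperbolicity at an explicit amplitude. On the half-line $\chi_2=-\chi_1\ge0$, and nowhere else, the general spherically symmetric system, including its electric part, is hyperbolic for all field values. There it is well posed for all data and has the characteristic speeds of general relativity. Finally, small data in flat spacetime evolve for all time, whereas every nonzero self-interaction admits self-gravitating solutions that leave the well-posed regime in finite time.
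\end{abstract}

\maketitle

\section{Introduction}

Massive vector fields appear in models of dark matter, of the early universe and of compact objects. In many of these settings the amplitude grows until self-interactions matter. Predictions then require a well-posed initial value problem (IVP): a solution must exist, be unique and depend continuously on the data.

For a single Proca field this requirement can fail. A quartic interaction makes the longitudinal mode propagate on an effective metric, which can degenerate in finite time \cite{Clough,Mou,Coates}. One response is to pass to an ultraviolet completion \cite{Aoki,Barausse}. Another is to look for exceptional theories. Massive Yang-Mills theory without additional interactions does not lose hyperbolicity \cite{Banerjee}. The massless quartic theory was also proposed as an exception in Ref.~\cite{Banerjee}, but was later found to be singular \cite{RU,SU}.

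The work closest to ours is that of G\'omez and Rodr\'iguez \cite{GR}. They showed that a self-gravitating SU(2) Proca field with quartic interactions is strongly hyperbolic within the purely magnetic 't Hooft-Polyakov ansatz, and they evolved it numerically in 1+1 dimensions. They left the 3+1 problem open and conjectured that an electric component could produce elliptic regions. A later study of black holes in the massless theory treats linear radial perturbations \cite{RG}.

How much of this good behaviour belongs to the theory, and how much to the ansatz? We find that \emph{the theory has a well-posed 3+1 evolution on an explicit open set of fields, which contains magnetic fields of every amplitude for exactly one quadrant of couplings. On one edge of that quadrant, all spherically symmetric data have a well-posed evolution.} To our knowledge, neither statement has been obtained before.

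Several tools are borrowed. St\"uckelberg variables have been used for the Abelian theory \cite{Barausse,SU}, and Ref.~\cite{SU} observes that they make its principal part block diagonal in flat spacetime. Our condition on the data is Christodoulou's regular hyperbolicity \cite{Chris}, and the underlying existence theorem is that of Hughes, Kato and Marsden \cite{HKM}. For $\chi_1+\chi_2=0$ our longitudinal symbol is that of the Skyrme model. Its causality, hyperbolic regime and breakdown are known \cite{CB,Gibbons,Wong}, as is the good behaviour of its hedgehog sector \cite{Li}. Here we treat both couplings, together with dynamical vector and gravitational fields.

Section~\ref{sec:theory} presents the theory. Section~\ref{sec:evol} derives the evolution system and the results, and Section~\ref{sec:concl} discusses their scope. The longer proofs are in the appendices. We set $c=G=1$ and use the signature $(-+++)$. Greek indices refer to spacetime, $i,j$ to space, and $a,b,c$ to SU(2) colour. All results are analytical.

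\section{The theory}\label{sec:theory}

We take the action of Ref.~\cite{GR}, with mass $\mu>0$ and with lengths rescaled so that the gauge coupling is $\tilde g=1$:
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\bigl[R-F_{a\mu\nu}F_a^{\mu\nu}-2\mu^2\tr Y+\chi_1(\tr Y)^2+\chi_2\tr Y^2\bigr].
\end{equation}
Here $Y_{ab}=B_{a\mu}B_b^\mu$ and $F_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu+B_\mu\times B_\nu$, where $\times$ acts on the suppressed colour index. We use the combinations
\begin{equation}
p=-\chi_1,\qquad q=-(\chi_1+\chi_2).
\end{equation}
The last three terms in the Lagrangian then equal $-4V$, where
\begin{equation}
V=\frac{\mu^2}2\tr Y+\frac p4\bigl[(\tr Y)^2-\tr Y^2\bigr]+\frac q4\tr Y^2 .
\end{equation}
The magnetic equations of Ref.~\cite{GR} involve only $\chi=2\chi_1+\chi_2=-(p+q)$.

With $D_\mu=\nabla_\mu+B_\mu\times$, the vector equation is
\begin{equation}
D^\alpha F_{\alpha\mu}=J_\mu\equiv zB_\mu,\qquad z=(\mu^2+p\tr Y)I+(q-p)Y, \label{eq:eom}
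\end{equation}
and the Einstein equations have the source
\begin{equation}
4\pi T_{\mu\nu}=F_{a\mu\alpha}F_{a\nu}{}^\alpha+z_{ab}B_{a\mu}B_{b\nu}-g_{\mu\nu}\bigl(\tfrac14F_{a\alpha\beta}F_a^{\alpha\beta}+V\bigr).
\end{equation}
The matrix $zY$ is symmetric, so $B_\mu\times J^\mu=0$ identically. The divergence of Eq.~\eqref{eq:eom} therefore gives the generalized Lorenz condition
\begin{equation}
D_\mu J^\mu=\nabla_\mu J^\mu=H^{\mu\nu}\nabla_\mu B_\nu=0, \label{eq:lorenz}
\end{equation}
where $H$ is the Hessian of the potential:
\begin{equation}
H^{\mu\nu}_{ab}=\frac{\partial^2V}{\partial B_{a\mu}\partial B_{b\nu}}
=z_{ab}g^{\mu\nu}+2pB_a^\mu B_b^\nu+(q-p)\bigl(\delta_{ab}B_c^\mu B_c^\nu+B_b^\mu B_a^\nu\bigr).
\end{equation}
For a covector $\xi$, put $b_a=B_a^\mu\xi_\mu$ and define the symmetric $3\times3$ matrix
\begin{equation}
M(\xi)=H^{\mu\nu}\xi_\mu\xi_\nu=\xi^2z+(p+q)\,bb^T+(q-p)|b|^2I. \label{eq:M}
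\end{equation}
If $\xi^2\neq0$, the principal part of Eq.~\eqref{eq:eom} allows only longitudinal waves $\delta B_\mu=\xi_\mu v$. Equation~\eqref{eq:lorenz} then requires $M(\xi)v=0$. These waves are physical, because the SU(2) symmetry is only global.

\subsection{Spherical symmetry case: the Witten configuration}

Let $\hat x$ be the unit position vector on the sphere and $r$ the areal radius. The general field invariant under simultaneous rotations of space and colour is \cite{Witten}
\begin{equation}
B=\hat x\,a+\tilde w\,d\hat x+(1+w)\,d\hat x\times\hat x. \label{eq:witten}
\end{equation}
The one-form $a$ and the functions $w,\tilde w$ are defined on the time-radius plane. The 't Hooft-Polyakov configuration is $a=\tilde w=0$.

Choose the third colour axis along $\hat x$. In a suitable orthonormal coframe $e^1,e^2$ of the sphere,
\begin{equation}
B_1=\beta e^1,\qquad B_2=\beta e^2,\qquad B_3=a,\qquad \beta=\frac{\sqrt{(1+w)^2+\tilde w^2}}{r}.
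\end{equation}
Thus $Y=\diag(\beta^2,\beta^2,a^2)$, where $a^2=a_\mu a^\mu$. For $\xi$ in the time-radius plane, $M$ is diagonal:
\begin{align}
M_{11}=M_{22}&=\bigl[\mu^2+(p+q)\beta^2+pa^2\bigr]\xi^2+(q-p)(a\cdot\xi)^2, \label{eq:M11}\\
M_{33}&=(m+qa^2)\,\xi^2+2q(a\cdot\xi)^2,\qquad m\equiv\mu^2+2p\beta^2. \label{eq:M33}
\end{align}
Only the third mode respects spherical symmetry. The purely magnetic ansatz excludes all three.

\section{Evolution equations in harmonic coordinates}\label{sec:evol}

We give the longitudinal modes their own variables $\theta_a$ by writing $B$ as a gauge transform of a potential $A$:
\begin{equation}
B_\mu=\Lambda(\theta)A_\mu+S(\theta)\,\partial_\mu\theta,\qquad
\Lambda(\theta)=\exp(-\theta\times),\qquad S(\theta)=\int_0^1\Lambda(\lambda\theta)\,d\lambda. \label{eq:stuck}
\end{equation}
The matrix $\Lambda$ is a rotation, and $S$ is invertible for small $\theta$. Let $\mathcal F$ and $\mathcal D$ be the curvature and covariant derivative of $A$. Gauge covariance gives $F=\Lambda\mathcal F$ and $D_\mu(\Lambda v)=\Lambda\mathcal D_\mu v$.

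Define $L=g^{\alpha\beta}\partial_\alpha A_\beta$ and $C^\mu=g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$. The reduced equations for $u=(g,A,\theta)$ are
\begin{align}
R_{\mu\nu}-\nabla_{(\mu}C_{\nu)}&=8\pi\bigl(T_{\mu\nu}-\tfrac12g_{\mu\nu}T^\alpha{}_\alpha\bigr), \label{eq:r1}\\
\mathcal D^\alpha\mathcal F_{\alpha\mu}+\mathcal D_\mu L&=\Lambda^TJ_\mu, \label{eq:r2}\\
S^T\nabla_\mu J^\mu&=0. \label{eq:r3}
\end{align}
The fields $B$ and $F$, and hence $J_\mu$ and $T_{\mu\nu}$, contain at most first derivatives of $u$. In Eq.~\eqref{eq:r2}, $\mathcal D_\mu L$ cancels the term $-g^{\alpha\beta}\partial_\mu\partial_\alpha A_\beta$, and no second derivative of $g$ occurs. In Eq.~\eqref{eq:r3}, only $\theta$ is differentiated twice. After multiplying Eq.~\eqref{eq:r1} by $-2$, the system therefore reads
\begin{equation}
\mathcal P^{\alpha\beta}(u,\partial u)\,\partial_\alpha\partial_\beta u=f(u,\partial u),\qquad
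\mathcal P^{\alpha\beta}\xi_\alpha\xi_\beta=\diag\bigl(\xi^2I_{10},\ \xi^2I_{12},\ S^TM(\xi)S\bigr). \label{eq:system}
\end{equation}
The matrices $\mathcal P^{\alpha\beta}=\mathcal P^{\beta\alpha}$ are symmetric. The characteristics are the light cone and the surface $\det M=0$.

Recall that $\det M$ is hyperbolic with respect to a covector $n$ if $\det M(n)\ne0$ and the roots $\omega$ of $\det M(k+\omega n)$ are real for every real $k$. We call a field value \emph{non-hyperbolic} if this fails for every timelike $n$. No change of spacelike slicing can repair such a failure.

\subsection{Initial data}

The data on a slice $\Sigma$ with unit normal $n$ are the metric $\gamma_{ij}$, the extrinsic curvature $K_{ij}$, the field $B_\mu$ and $E_i=n^\mu F_{\mu i}$. We always assume that they are smooth and satisfy the Hamiltonian, momentum and Gauss constraints. The last of these is the normal component of Eq.~\eqref{eq:eom}.

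We call the data \emph{admissible} if at each point there is a timelike vector $X$ such that
\begin{equation}
M(n)<0,\qquad M(k)>0\quad\text{for all }k\ne0\text{ with }k_\mu X^\mu=0. \label{eq:adm}
\end{equation}
This is an open condition, and it involves no derivatives of the fields.

To make it explicit, take $X=n$. Let $\varphi_a=B_{a\mu}n^\mu$, and let $\sB$ be the matrix of orthonormal spatial components $B_{ai}$, so that $Y=\sB\sB^T-\varphi\varphi^T$. Let $v$ be a unit colour vector and $k$ a unit spatial covector. Write $P_v=I-vv^T$ and $P_k=I-kk^T$, and use the Frobenius norm for matrices. Then
\begin{equation}
v\cdot zv=\mu^2+p\bigl(|P_v\sB|^2-|P_v\varphi|^2\bigr)+q\bigl(|\sB^Tv|^2-(v\cdot\varphi)^2\bigr).
\end{equation}
Inserting $b=\varphi$ and $b=\sB k$ in Eq.~\eqref{eq:M} gives
\begin{align}
-v\cdot M(n)v&=\mu^2+p|P_v\sB|^2+q|\sB^Tv|^2-q\bigl[|\varphi|^2+2(v\cdot\varphi)^2\bigr], \label{eq:kin}\\
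v\cdot M(k)v&=\mu^2+p|P_v\sB P_k|^2+q\bigl[|\sB^Tv|^2+|\sB k|^2+(v\cdot\sB k)^2\bigr]-p|P_v\varphi|^2-q(v\cdot\varphi)^2. \label{eq:grad}
\end{align}
Each of the following conditions therefore implies admissibility:
\begin{align}
&(|p|+3|q|)\bigl(|\sB|^2+|\varphi|^2\bigr)<\mu^2, \label{eq:small}\\
&p\ge0,\quad q\ge0,\quad \max(p,3q)\,|\varphi|^2<\mu^2. \label{eq:large}
\end{align}
The second places no bound on the spatial components.

Admissibility also has an exact physical meaning in a frame adapted to the field. The three covectors $B_a$ annihilate a common vector $e\neq0$. Unless they span a null hyperplane, $e$ can be chosen non-null. Take $n\parallel e$ if $e$ is timelike and $n\perp e$ if it is spacelike. In this frame, \emph{Eq.~\eqref{eq:adm} holds with $X=n$ if and only if there is no ghost, meaning $M(n)<0$, and all longitudinal phase speeds are real and nonzero.}

To see this, first assume Eq.~\eqref{eq:adm} and let $M(k+\omega n)v=0$ with $v\ne0$. Contracting with $\bar v$ gives a real quadratic equation for $\omega$, with negative leading coefficient and positive constant term. Its roots are real and nonzero. Conversely, the term of $M(k+\omega n)$ linear in $\omega$ is bilinear in $\varphi$ and $\sB k$. It vanishes for all $k$ if $e$ is timelike, and for $k=e$ otherwise. For such a $k$, the values of $\omega^2$ are the eigenvalues of $M(k)$ relative to $-M(n)$, so $M(k)>0$. Since no speed vanishes, $\det M(k)\ne0$ on the connected sphere $|k|=1$. Hence $M(k)>0$ on the whole sphere.

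\subsection{Propagation of the gauge conditions}\label{sec:gauge}

Near a point of $\Sigma=\{t=0\}$, choose the initial lapse and shift so that $\partial_t=X$ at that point. We determine $\partial_tg_{ij}$ from $K_{ij}$ and $\partial_tg_{0\mu}$ from $C^\mu=0$. For the matter fields we set
\begin{equation}
\theta=\partial_t\theta=0,\qquad A_\mu=B_\mu,
\end{equation}
and determine $\partial_tA_i$ from $E_i$ and $\partial_tA_0$ from $L=0$.

Consider a solution of Eqs.~\eqref{eq:r1}--\eqref{eq:r3} with these data, and apply $\mathcal D^\mu$ to Eq.~\eqref{eq:r2}. The term $\mathcal D^\mu\mathcal D^\alpha\mathcal F_{\alpha\mu}$ vanishes identically. The right-hand side becomes $\Lambda^T\nabla_\mu J^\mu$, which vanishes by Eq.~\eqref{eq:r3}. Thus
\begin{equation}
\mathcal D^\mu\mathcal D_\mu L=0.
\end{equation}
On $\Sigma$ we have $L=0$. The normal component of Eq.~\eqref{eq:r2} and the Gauss constraint also give $n^\mu\mathcal D_\mu L=0$ there. Hence $L=0$ in the domain of dependence, and $B$ solves Eq.~\eqref{eq:eom}.

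It follows that $\nabla^\mu T_{\mu\nu}=0$. The contracted Bianchi identity then gives a homogeneous linear wave equation for $C^\mu$, whose data vanish by the gravitational constraints \cite{YCB}. Hence $C^\mu=0$, and the Einstein equations hold.

Conversely, any smooth solution of the original equations can locally be put in this gauge. We first solve $\Box_gx^\mu=0$ for the coordinates. We then impose $L=0$ on $A=\Lambda^T(B-S\,d\theta)$. This is a semilinear wave equation for $\theta$, which we solve with zero data. The resulting $u$ solves Eq.~\eqref{eq:system} with the data above.

\subsection{Results}

\textbf{Data without symmetry.} Since $\Sigma$ is spacelike and $X$ is timelike, $g^{00}<0$ and $g^{ij}$ is positive definite. For admissible data, Eq.~\eqref{eq:system} therefore satisfies
\begin{equation}
-\mathcal P^{00}\ge c,\qquad \mathcal P^{ij}k_ik_j\ge c|k|^2 \label{eq:HKM}
\end{equation}
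near each point, for some $c>0$. Appendix~\ref{app:local} gives local existence, uniqueness and continuous dependence for such systems. Section~\ref{sec:gauge} transfers these properties to the original equations. By local uniqueness, the local developments patch together as they do in vacuum \cite{YCB}. This proves:

\medskip\noindent\textbf{Result 1.} \emph{For any $\chi_1,\chi_2$, admissible data have a smooth development solving the Einstein and vector equations in 3+1 dimensions. It is unique near $\Sigma$ up to diffeomorphisms. Locally, in the gauge above and for each integer $s\ge3$, the solution $(g,B,F)\in C^0_tH^s$ depends continuously on $(\gamma,B)\in H^{s+1}$ and $(K,E)\in H^s$. In particular, this holds under Eq.~\eqref{eq:small} or Eq.~\eqref{eq:large}.}
\medskip

\textbf{Magnetic data and their perturbations.} Set $a=0$, and let $\xi$ have orthonormal components $\omega$, $k_r$ and $k_\perp$. We may rotate the tangential part onto $e^1$, so that $b=(\beta k_\perp,0,0)$. Then $M$ is diagonal, with entries
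\begin{equation}
M_{aa}=z_a(k_r^2-\omega^2)+y_ak_\perp^2, \label{eq:mag}
\end{equation}
where
\begin{equation}
\begin{aligned}
z_1&=\mu^2+(p+q)\beta^2, &\qquad y_1&=\mu^2+(p+3q)\beta^2,\\
z_2&=z_1, & y_2&=\mu^2+2q\beta^2,\\
z_3&=\mu^2+2p\beta^2, & y_3&=z_1.
\end{aligned}\label{eq:zy}
\end{equation}
Radial waves travel at the speed of light. The squared tangential speeds are $y_a/z_a$.

If $p,q\ge0$, all the coefficients are positive for every $\beta$. Otherwise they are positive up to
\begin{equation}
\beta_*=\frac{\mu}{\sqrt\kappa},\qquad
\kappa=\max(-2p,-2q,-p-3q)=\max(2\chi_1,\,2\chi_1+2\chi_2,\,4\chi_1+3\chi_2)>0.
\end{equation}
The four numbers $z_1,y_1,y_2,z_3$ cannot all vanish at $\beta_*$, since that would force $p=q=0$. Just above $\beta_*$ they are therefore nonzero and have mixed signs. Each row of Eq.~\eqref{eq:zy} contains $z_1$, so $y_a/z_a<0$ in some row.

The corresponding factor of $\det M$ is proportional to $k_r^2-\omega^2-|y_a/z_a|k_\perp^2$. This quadratic form is hyperbolic only with respect to covectors on which it is positive, and all of those are spacelike. Every factor of a hyperbolic polynomial is hyperbolic, so the field value is non-hyperbolic.

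Finally, $y_1-z_1=2q\beta^2$ and $y_2-z_2=y_3-z_3=(q-p)\beta^2$. We conclude:

\medskip\noindent\textbf{Result 2.} \emph{Magnetic data of every amplitude are admissible if and only if}
\begin{equation}
\chi_1\le0,\qquad\chi_1+\chi_2\le0. \label{eq:quadrant}
\end{equation}
\emph{Result 1 then applies to them and to all sufficiently small perturbations, symmetric or not. Within this quadrant, no speed on these backgrounds exceeds that of light if and only if $\chi_1+\chi_2=0$. Outside the quadrant, magnetic fields are admissible for $\beta<\beta_*$ and non-hyperbolic on an interval of amplitudes just above $\beta_*$.}
\medskip

This can be applied to the data of Ref.~\cite{GR}, which have $\mu=0.01$. Since $\kappa\ge\chi$, we have $\beta_*\le\mu/\sqrt\chi$ whenever $\chi>0$. Their Type I profile has $\beta=1/80$ at $r=40$, and their Type II profile has $\beta=1/30$ at $r=30$. Both have $\beta\to0$ at large $r$. These data thus contain a non-hyperbolic shell for $\chi>0.64$ and $\chi>0.09$ respectively, however $\chi$ is split between $\chi_1$ and $\chi_2$. The runs with $\chi=50$, $1.2$ and $1.7$ are therefore hyperbolic only within the ansatz. In contrast, every $\chi\le0$ can be realized in the quadrant~\eqref{eq:quadrant}.

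\medskip
\textbf{General spherically symmetric data.} Now let $q=0$ and $p\ge0$. Take data of the form~\eqref{eq:witten}, in Cartesian coordinates on $\mathbb R^3$ or on a spherical shell. They need not be admissible, because of the term $-p|P_v\varphi|^2$ in Eq.~\eqref{eq:grad}. We cancel this term by replacing Eq.~\eqref{eq:r3} with
\begin{equation}
S^T\Bigl[\nabla_\mu J^\mu+p\bigl(|\varphi|^2I-\varphi\varphi^T\bigr)\gamma^{\mu\nu}\nabla_\mu B_\nu\Bigr]=0. \label{eq:mod}
\end{equation}
Here $n$ is the normal to the slices of constant $t$, and $\gamma^{\mu\nu}=g^{\mu\nu}+n^\mu n^\nu$. The system keeps the form~\eqref{eq:system}, with $M$ replaced by the symmetric matrix
\begin{equation}
\widetilde M(\xi)=M(\xi)+p\bigl(|\varphi|^2I-\varphi\varphi^T\bigr)\gamma^{\mu\nu}\xi_\mu\xi_\nu.
\end{equation}
Equations~\eqref{eq:kin} and \eqref{eq:grad} give $-\widetilde M(n)\ge\mu^2$ and $\widetilde M(k)\ge\mu^2|k|^2$ for all field values. With unit initial lapse and zero initial shift, Appendix~\ref{app:local} therefore applies to the modified system for all data.

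The modified system and its data are invariant under simultaneous rotations of space and colour. By uniqueness, so is the solution. The colour vectors $\varphi$ and $\gamma^{\mu\nu}\nabla_\mu B_\nu$ are then fixed by rotations about $\hat x$. Both are thus parallel to $\hat x$, and both vanish at a centre. The added term in Eq.~\eqref{eq:mod} is consequently zero, and Section~\ref{sec:gauge} shows that the original equations hold. Conversely, the gauge construction of that section preserves the symmetry, so every symmetric solution solves the modified system. This gives uniqueness in the symmetric class. By Eq.~\eqref{eq:M33}, the symmetric longitudinal mode has the symbol $m\xi^2$, with $m\ge\mu^2$.

No other couplings have this property. In an orthonormal frame, the quadratic form~\eqref{eq:M33} has determinant $-(m+qa^2)(m+3qa^2)$. If $q\ne0$, the form is elliptic at, for example, $\beta=0$ and $qa^2=-\mu^2/2$. If $q=0$ and $p<0$, it vanishes identically at $\beta^2=-\mu^2/(2p)$. We have proved:

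\medskip\noindent\textbf{Result 3.} \emph{The general spherically symmetric system is hyperbolic for all field values if and only if $\chi_2=-\chi_1\ge0$. For these couplings, the conclusions of Result 1 hold within the symmetric class for all data, with arbitrary electric part and with or without a regular centre. The characteristic speeds are those of general relativity.}
\medskip

The elliptic regions conjectured in Ref.~\cite{GR} are thus absent from the spherical system on this half-line, whereas elliptic field values exist whenever $\chi_1+\chi_2\ne0$.

\subsection{A look towards long-time evolution}

We next ask whether admissible data remain admissible. For weak fields without gravity, dispersion ensures that they do. Appendix~\ref{app:small} proves:

\medskip\noindent\textbf{Result 4.} \emph{On a fixed Minkowski background, for any $\chi_1,\chi_2$, data $(B,E)$ supported in a given ball and sufficiently small in $H^{10}$ have a global smooth solution. It remains admissible, and $|B|+|F|=O(t^{-3/2})$. No symmetry is required.}
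\medskip

For strong fields, no choice of self-interaction protects all solutions. Appendix~\ref{app:hom} proves:

\medskip\noindent\textbf{Result 5.} \emph{For every $(\chi_1,\chi_2)\ne(0,0)$, some admissible data on $S^1\times S^2$ evolve under the Einstein and vector equations to a breakdown in finite proper time, with $g$, $B$ and $F$ bounded. If $q>0$ and $0\le p\le3q$, a characteristic speed and the time derivative of $\tr Y$ diverge. In all other cases the solution passes smoothly into non-hyperbolic field values.}
\medskip

This is consistent with Result 3, because on that half-line the modes that fail are not spherically symmetric. When $\chi_1=\chi_2=0$ we have $M=\mu^2\xi^2I$, and all data are admissible.

\subsection{Comparison with the Abelian case}

For a field with a single colour component $B_1$, the term in $V$ proportional to $p$ vanishes. Equation~\eqref{eq:M} gives $M_{11}=(\mu^2+qB_1^2)\xi^2+2q(B_1\cdot\xi)^2$, which is the Abelian effective metric \cite{Coates}. On spacelike backgrounds, $q<0$ leads to loss of hyperbolicity and $q>0$ to superluminal propagation. With one field, avoiding both requires switching off the interaction.

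Internal symmetry supplies a second invariant, $(\tr Y)^2-\tr Y^2=(B_\mu\times B_\nu)\cdot(B^\mu\times B^\nu)$, which is the Skyrme term. It can remain when $q=0$. This is why the half-line selected by Results 2 and 3 has no Abelian counterpart.

\section{Conclusions}\label{sec:concl}

We have extended the well-posedness of self-gravitating, self-interacting SU(2) Proca fields from the magnetic 1+1 system to the full 3+1 equations, on an explicit open set of data. The two quartic couplings, which enter the magnetic equations through a single combination, play different roles. Magnetic configurations of every amplitude lie in the well-posed regime exactly when $\chi_1\le0$ and $\chi_1+\chi_2\le0$. On the edge $\chi_2=-\chi_1\ge0$, the whole spherically symmetric sector is well posed. This edge is a natural setting for simulations of dyonic collapse.

The existence results with gravity are local in time, and they do not establish the stability of any soliton or black hole. They assume $\mu>0$, so they do not cover the massless black holes of Ref.~\cite{RG}. The solutions in Result 5 have closed slices. For couplings in the quadrant, it remains open whether asymptotically flat collapse typically loses hyperbolicity outside a horizon.

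\appendix

\section{Local existence and uniqueness}\label{app:local}

We use the following case of the theorem of Ref.~\cite{HKM}. Consider $\mathcal P^{\alpha\beta}\partial_\alpha\partial_\beta u=f$ on $\mathbb R\times\mathbb R^3$, with coefficients smooth in $(t,x,u,\partial u)$. Suppose that $\mathcal P$ is constant and $f=0$ for large $|x|$. Suppose also that the $\mathcal P^{\alpha\beta}$ are symmetric and satisfy Eq.~\eqref{eq:HKM} for $(u,\partial u)$ in an open ball about zero. Let $s>5/2$, and take data in $H^{s+1}\times H^s$ for which $(u,\partial u)$ lies in a compact subset of that ball. Then there is a unique solution in $C^0_tH^{s+1}\cap C^1_tH^s$, on a time interval that is locally uniform in the data. It depends continuously on the data in these norms, and it is smooth if the data are.

To apply the theorem near a point $x=0$, subtract from $u$ the affine function with the same value and first derivatives there. Cut off the remaining data at a small radius $\epsilon$, so that $(u,\partial u)=O(\epsilon)$. With a second cutoff $\zeta$, equal to one near the point, replace $f$ by $\zeta f$ and $\mathcal P$ by $\zeta\mathcal P+(1-\zeta)\mathcal P_0$. Here $\mathcal P_0$ is the initial value at the point. Convex combinations preserve Eq.~\eqref{eq:HKM}, so the theorem applies. The same affine function and cutoffs serve for all nearby data.

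It remains to show local uniqueness, which also makes the solution independent of the cutoffs. The difference $d$ of two smooth solutions with the same data near $x=0$ obeys
\begin{equation}
|\mathcal P^{\alpha\beta}\partial_\alpha\partial_\beta d|\le C(|d|+|\partial d|),
\end{equation}
with $\mathcal P$ evaluated on the first solution. Put $t'=t+|x|^2$. For small $\delta$, Eq.~\eqref{eq:HKM} still holds in the coordinates $(t',x)$ on the lens $\{t\ge0,\ t'\le\delta\}$. Extend $d$ by zero to $t<0$. It then has compact support on each slice of constant $t'$. By G\aa rding's inequality, for large $C'$ the energy
\begin{equation}
\mathcal E=\int\bigl(-\partial_{t'}d\cdot\mathcal P^{00}\partial_{t'}d+\partial_id\cdot\mathcal P^{ij}\partial_jd+C'|d|^2\bigr)\,d^3x
\end{equation}
controls $\|d\|_{H^1}^2+\|\partial_{t'}d\|_{L^2}^2$. The symmetry of $\mathcal P^{\alpha\beta}$ and integration by parts give $d\mathcal E/dt'\le C\mathcal E$. Since $\mathcal E(0)=0$, the two solutions agree on the lens. The argument for $t\le0$ is the same.

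\section{Small data in flat spacetime}\label{app:small}

Write $H^{\alpha\beta}=\mu^2(\eta^{\alpha\beta}I+h^{\alpha\beta})$, where $h$ is quadratic in $B$. Equation~\eqref{eq:lorenz} becomes $\partial^\alpha B_\alpha=-h^{\alpha\beta}\partial_\alpha B_\beta$. Insert this in Eq.~\eqref{eq:eom}, and use $\partial_\nu B_\beta=\partial_\beta B_\nu+F_{\nu\beta}-B_\nu\times B_\beta$ in the second-derivative term. This gives the first of the equations
\begin{equation}
(\Box-\mu^2)B_\nu+h^{(\alpha\beta)}\partial_\alpha\partial_\beta B_\nu=N_\nu,\qquad
(\Box-\mu^2)F_{\mu\nu}=N_{\mu\nu}. \label{eq:KG}
\end{equation}
The second follows from the divergence of the Bianchi identity, $D^\alpha D_\alpha F_{\mu\nu}=D_\mu J_\nu-D_\nu J_\mu+O(F^2)$. We regard $U=(B,F)$ as the unknown. The sources are polynomials in $(U,\partial U)$ with no constant or linear terms, and the matrices $h^{(\alpha\beta)}$ are symmetric. The field equations determine $(U,\partial_tU)$ initially, and these data are small in $H^9\times H^8$.

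We apply Klainerman's hyperboloidal method \cite{Klainerman,Hormander,LM}. Shift $t$ so that the solution is supported in $|x|\le t-1$, and let $\sigma=\sqrt{t^2-|x|^2}$. Local existence carries small data to an initial hyperboloid $\sigma=\sigma_0$. Let $Z$ range over the translations and the boosts $\Omega_i=x^i\partial_t+t\partial_i$. On each hyperboloid define
\begin{equation}
\varepsilon(\sigma)^2=\sum_{|I|\le8}\int\Bigl(\frac{\sigma^2}{t^2}|\partial_tZ^IU|^2+\frac1{t^2}\sum_i|\Omega_iZ^IU|^2+\mu^2|Z^IU|^2\Bigr)d^3x.
\end{equation}
This controls $Z^IU$ and $(\sigma/t)\partial Z^IU$ in $L^2$. The Sobolev inequality on hyperboloids, $\sup t^{3/2}|U|\le C\sum_{|I|\le2}\|Z^IU\|_{L^2}$ \cite{Hormander,LM}, gives $|Z^IU|\le C\varepsilon t^{-3/2}$ for $|I|\le6$.

Commute Eq.~\eqref{eq:KG} with $Z^I$, for $|I|\le8$. Each source or commutator term has at least two factors. At most one factor has order above six, and it is of the form $Z^JU$ or $\partial Z^JU$ with $|J|\le8$. Since $t^{-3/2}(t/\sigma)\le\sigma^{-3/2}$, each such term has $L^2$ norm at most $C\sigma^{-3/2}\varepsilon^2$ while $\varepsilon\le1$.

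The quasilinear term satisfies $(t/\sigma)^2(|h|+|\partial h|)\le C\varepsilon^2\sigma^{-3}$. Because $h^{(\alpha\beta)}$ is symmetric, it can be integrated by parts. It changes the energy by a relative amount $O(\varepsilon^2)$ and adds an integrable error. For small $\varepsilon$ the energy inequality is therefore
\begin{equation}
\varepsilon(\sigma)\le C\varepsilon(\sigma_0)+C\int_{\sigma_0}^\sigma\lambda^{-3/2}\varepsilon(\lambda)^2\,d\lambda.
\end{equation}
A continuity argument gives $\varepsilon\le2C\varepsilon(\sigma_0)$ for small data. Hence Eq.~\eqref{eq:KG} has a global solution, which decays as $t^{-3/2}$ and satisfies Eq.~\eqref{eq:small}.

The proof of Result 1 also applies with the metric held fixed. The local solution it provides solves Eq.~\eqref{eq:KG}, so it coincides with $U$ by uniqueness. Suppose that $U$ solved the original equations only up to a finite time. Its data at that time would be compactly supported and admissible, and would satisfy the Gauss constraint. Result 1 and uniqueness would extend the interval, a contradiction. This proves Result 4.

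\section{Homogeneous solutions that lose hyperbolicity}\label{app:hom}

Take $ds^2=-dt^2+\ell(t)^2dx^2+r(t)^2d\Omega^2$, with $x\in S^1$. In Eq.~\eqref{eq:witten}, let $a=\psi(t)\,dt$ and $w-i\tilde w=W(t)$, so that $\beta=|1+W|/r$. Up to the choice of lapse, this is the general configuration invariant under rotations and under translations and reflections of $x$. The group is compact, so the reduced action gives the full field equations \cite{Palais}. Its matter part is proportional to
\begin{equation}
\int dt\Bigl[\ell|\dot W-i\psi W|^2-\frac{\ell(|W|^2-1)^2}{2r^2}-\ell r^2V\Bigr],\qquad
V=\mu^2\beta^2+\frac{p+q}2\beta^4-\frac m2\psi^2+\frac q4\psi^4.
\end{equation}
Put $\Pi=\ell(\dot W-i\psi W)$ and $z_\perp=\mu^2+(p+q)\beta^2-p\psi^2$. The matter equations are
\begin{align}
\dot\Pi&=i\psi\Pi-\frac{\ell}{r^2}(|W|^2-1)W-\ell z_\perp(1+W),\\
\ell r^2(m\psi-q\psi^3)&=2\,\mathrm{Im}(\bar W\Pi). \label{eq:gauss}
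\end{align}
We impose the Gauss constraint~\eqref{eq:gauss} at $t=0$ and evolve its derivative,
\begin{equation}
(m-3q\psi^2)\dot\psi=\mathcal N\equiv\frac{2z_\perp\mathrm{Im}W}{r^2}-\dot m\psi-\Theta\,(m\psi-q\psi^3),\qquad\Theta=\frac{\dot\ell}\ell+\frac{2\dot r}r. \label{eq:psi}
\end{equation}
The spatial Einstein equations give $\ddot\ell$ and $\ddot r$. These two quantities and $\mathcal N$ are smooth functions of $(\ell,r,\dot\ell,\dot r,W,\Pi,\psi)$. The evolution preserves the Hamiltonian constraint
\begin{equation}
\frac{\dot r^2+1}{r^2}+\frac{2\dot r\dot\ell}{r\ell}=8\pi T_{tt}.
\end{equation}
At $t=0$ take $\ell=r=1$ and $\dot r=-\nu$. For any matter data the constraint is solved by $\dot\ell=\nu/2+O(1/\nu)$. We take $\nu>0$ so large that $\Theta(0)<0$. There are three cases.

\medskip
\textbf{(i) $p<0$ or $q<0$.} The restriction to $\psi=0$ and real $W,\Pi$ is consistent and gives a regular system. Take $W=\beta_*-1$ and $\Pi=0$ at $t=0$. Then $\dot\beta(0)=\nu\beta_*>0$. By Result 2, the solution is admissible for small $t<0$ and non-hyperbolic for small $t>0$.

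\medskip
In the remaining cases $p,q\ge0$. At $t=0$ take
\begin{equation}
W=-1,\qquad\psi=\psi_*=\frac{\mu}{\sqrt{\max(p,3q)}},
\end{equation}
and choose $\Pi$ to satisfy Eq.~\eqref{eq:gauss}. Then $\beta=\dot m=0$ at $t=0$, and $\mathcal N_0\equiv\mathcal N(0)=-\Theta(0)\psi_*(\mu^2-q\psi_*^2)>0$. For unit spatial $k$, Eqs.~\eqref{eq:kin} and \eqref{eq:grad} give
\begin{equation}
\begin{aligned}
-M(n)&=\diag(\mu^2-q\psi^2,\ \mu^2-q\psi^2,\ \mu^2-3q\psi^2)+O(\beta^2),\\
M(k)&=\diag(\mu^2-p\psi^2,\ \mu^2-p\psi^2,\ \mu^2-q\psi^2)+O(\beta^2).
\end{aligned}\label{eq:near}
\end{equation}

\textbf{(ii) $p>3q\ge0$.} Equation~\eqref{eq:psi} is regular at $t=0$, with $\dot\psi(0)>0$, and $\beta^2=O(t^2)$. By Eq.~\eqref{eq:near}, the solution is admissible for small $t<0$. For small $t>0$ we have $z_\perp<0$, and Eq.~\eqref{eq:M11} becomes the negative definite form
\begin{equation}
M_{11}=z_\perp k_x^2-\bigl[\mu^2+(p+q)\beta^2-q\psi^2\bigr]\omega^2.
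\end{equation}
Suppose that $\det M$ were hyperbolic with respect to some $n'$. The component of $\{\det M\ne0\}$ containing $n'$ would be convex and would consist of hyperbolic directions \cite{Garding}. Since $\det M$ is invariant under rotations about the $x$ direction, this component would contain the orbit of $n'$ and hence its average. That average lies in the $(t,x)$ plane, where the factor $M_{11}$ has non-real roots. This contradiction shows that the field is non-hyperbolic.

\medskip
\textbf{(iii) $q>0$ and $0\le p\le3q$.} Now $\Delta=m-3q\psi^2$ vanishes at $t=0$. Introduce $\tau$ by $dt/d\tau=\Delta$, with $\tau=0$ there. The system is smooth in $\tau$, and $d\psi/d\tau=\mathcal N$. Every other variable has zero $\tau$ derivative at $\tau=0$. Thus $\beta^2=O(\tau^4)$ and
\begin{equation}
\psi=\psi_*+\mathcal N_0\tau+O(\tau^2),\qquad
\Delta=-6q\psi_*\mathcal N_0\tau+O(\tau^2),\qquad
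t=-3q\psi_*\mathcal N_0\tau^2+O(\tau^3).
\end{equation}
For small $\tau<0$ we have $\Delta>0$, so this branch is a smooth solution for $t<0$. It satisfies the constraints because they are conserved and hold in the limit $\tau\to0$. It is admissible by Eq.~\eqref{eq:near}. As $t\to0^-$, both $\dot\psi=\mathcal N/\Delta$ and the squared speed $(m-q\psi^2)/\Delta$ of the mode~\eqref{eq:M33} diverge as $|t|^{-1/2}$. The derivative of the scalar $\tr Y=2\beta^2-\psi^2$ then diverges along the comoving geodesics, so the breakdown is not a coordinate effect.

In each case, a slice at small negative $t$ supplies the data of Result 5.

\end{document}
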